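\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\s{{\rm s}}
\def\u{{\rm u}}
\def\dimH{\dim_{\rm H}}
\def\eps{\varepsilon}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cA{\mathscr A}
\def\cF{\mathscr F}
\def\cP{\mathscr P}
\def\cU{\mathscr U}
\def\cW{\mathscr W}
\def\cN{\mathcal N}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Exceptional sets in any dimension]{Exceptional sets for nonuniformly hyperbolic diffeomorphisms in any dimension}
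\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be an ergodic hyperbolic measure of a $C^{1+\alpha}$ diffeomorphism of a compact manifold, and let $A$ be a set which is smaller than $\mu$ in Hausdorff dimension or in entropy. We prove that the points whose orbit closure misses $A$ form a set whose entropy and Hausdorff dimension are at least those of $\mu$. Earlier results of this kind required a surface or average conformal dynamics; here the dimension and the nonzero Lyapunov exponents are arbitrary. If $\mu$ is an SRB measure, the exceptional set has full dimension. For basic sets and for Anosov diffeomorphisms we determine the exact thresholds for the dimension of $A$.
\end{abstract}

\keywords{exceptional sets, Hausdorff dimension, topological entropy, hyperbolic measures}
\maketitle
\tableofcontents

\section{Introduction}

Almost every orbit of an ergodic measure is dense in its support. In the presence of hyperbolicity, however, many orbits stay away from any given point, and even from rather large sets. This paper asks how large such a set may be, and how many orbits avoid it, when the map expands and contracts at several different rates.

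Throughout, $f$ is a $C^{1+\alpha}$ diffeomorphism of a compact Riemannian manifold $M$ without boundary, of any dimension. We write $\omega_f(x)$ for the set of limit points of the forward orbit of $x$.

\begin{definition}[Exceptional sets]
For a compact invariant set $W$ and any set $A\subset M$, the \emph{$A$-exceptional set} and the \emph{limit $A$-exceptional set} are
\[\begin{split}
E^+_{f|W}(A)&=\{x\in W\colon \overline{\{f^kx\colon k\ge0\}}\cap A=\emptyset\},\\
I^+_{f|W}(A)&=\{x\in W\colon \omega_f(x)\cap A=\emptyset\}.
\end{split}\]
\end{definition}

Since $E^+_{f|W}(A)\subset I^+_{f|W}(A)$, all our lower bounds apply to both sets.

\subsection{Main results}

We use $\dimH$ for Hausdorff dimension and $h(f,Z)$ for Bowen's entropy of a set $Z$. For a measure, $\dimH\mu$ is the least dimension of a set of full measure. An ergodic measure is \emph{hyperbolic} if none of its Lyapunov exponents vanishes. A compact invariant set $W$ is \emph{locally maximal} if it contains every orbit that stays in some fixed neighborhood of $W$; for instance, $M$ is locally maximal.

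\begin{definition}[$\mu$-small]
Let $\mu$ be an ergodic hyperbolic measure with $h_\mu(f)>0$. A set $A\subset M$ is \emph{$\mu$-small} if $A=A_1\cup A_2$, where
\[
\dimH A_1<\dimH\mu\quad\text{and}\quad h(f,A_2)<h_\mu(f).
\]
Either part may be empty, and no measurability is required.
\end{definition}

\begin{maintheorem}\label{thm:main}
Let $\mu$ be an ergodic hyperbolic measure of positive entropy and let $A$ be $\mu$-small. For every $\eta>0$, the $\eta$-neighborhood of $\supp\mu$ contains a compact invariant set $K$ with
\[
K\cap A=\emptyset,\qquad h(f|_K)\ge h_\mu(f)-\eta,\qquad \dimH K\ge\dimH\mu-\eta.
\]
In particular, for every locally maximal set $W\supset\supp\mu$,
\[
h(f,E^+_{f|W}(A))\ge h_\mu(f)\quad\text{and}\quad\dimH E^+_{f|W}(A)\ge\dimH\mu.
\]
\end{maintheorem}

Let $h_{\rm hyp}(f|_W)$ and the \emph{dynamical dimension} $\DD(f|_W)$ be the suprema of $h_\mu(f)$ and of $\dimH\mu$, respectively, over the ergodic hyperbolic measures on $W$ of positive entropy (with $\sup\emptyset=0$). Applying Theorem~\ref{thm:main} to measures which almost attain these suprema gives the following.

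\begin{corollary}\label{cor:DD}
Let $W$ be locally maximal and $A\subset M$.
\begin{enumerate}
\item If $h(f,A)<h_{\rm hyp}(f|_W)$, then $h(f,E^+_{f|W}(A))\ge h_{\rm hyp}(f|_W)$.
\item If $\dimH A<\DD(f|_W)$, then $\dimH E^+_{f|W}(A)\ge\DD(f|_W)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Hyperbolicity cannot be dropped. Herman~\cite{Her} constructed a minimal diffeomorphism of positive entropy in dimension four, and for it every nonempty set $A$ has an empty exceptional set.
\end{remark}

In the ambient manifold the stable directions contribute in full. Let $E^\s$ and $E^\u$ be the stable and unstable Oseledets spaces of $\mu$. Let $\delta^\s(\mu)$ and $\delta^\u(\mu)$ be the dimensions of its conditional measures on stable and unstable manifolds, so that $\dimH\mu=\delta^\s(\mu)+\delta^\u(\mu)$.

\begin{maintheorem}\label{thm:ambient}
Under the hypotheses of Theorem~\ref{thm:main},
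\[
\dimH E^+_{f|M}(A)\ge\dim E^\s+\delta^\u(\mu).
\]
In particular, if $\mu$ is an SRB measure, then $\dimH E^+_{f|M}(A)=\dim M$.
\end{maintheorem}

\begin{corollary}
If $f$ has an ergodic hyperbolic measure which is absolutely continuous with respect to volume, then $\dimH A<\dim M$ implies $\dimH E^+_{f|M}(A)=\dim M$.
\end{corollary}

\subsection{Previous results on exceptional sets}

The subject goes back to Jarn\'ik's theorem that the badly approximable numbers, which form the $\{0\}$-exceptional set of the Gauss map, have full dimension. Dani~\cite{Dan} obtained full dimension for certain countable sets $A$ and toral automorphisms, and Urba\'nski~\cite{Urb} for the nondense orbits of expanding maps and transitive Anosov diffeomorphisms.

Dolgopyat~\cite{Dol} allowed $A$ to be any set of small entropy or dimension. He treated shifts, expanding interval maps, conformal Anosov flows, and Anosov diffeomorphisms of the two-torus. In the last case he showed that the dimension of the SRB measure is the optimal threshold. Campos and Gelfert~\cite{CG} carried this theory over to nonuniformly hyperbolic surface diffeomorphisms. On a surface, every ergodic measure of positive entropy is hyperbolic, and $\delta^\u(\mu)$ is the entropy divided by the positive exponent. Hence their five main theorems are contained in the two-dimensional case of Theorems~\ref{thm:main}, \ref{thm:ambient}, \ref{thm:basic} and Corollary~\ref{cor:DD}.

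The most general earlier result that we know is due to Qu and Wang~\cite{QW}. They raise the question of nonconformal systems and answer it for \emph{average conformal} ones. For diffeomorphisms this means that every ergodic measure on the locally maximal set $W=\supp\mu$ is hyperbolic, with exactly one positive and one negative exponent up to multiplicity. Theorem~\ref{thm:main} removes this hypothesis. It also settles a point left open in the remark after their second main theorem: the condition $h(f,A)<h_\mu(f)$ gives the dimension bound for $E^+_{f|W}(A)$, and not only for $I^+_{f|W}(A)$.

For $A=\emptyset$, Theorem~\ref{thm:main} is a statement about approximation by horseshoes, in the tradition of Katok~\cite{Kat}. The unstable dimension of horseshoes approximating an SRB measure was studied by Mendoza, by S\'anchez-Salas, and by Wang, Qu and Cao; see~\cite{WQC} and its references. Also closely related is the upper semicontinuity of partial entropies proved by Liao, Tao, Tong and Yang~\cite{LTTY}. Lemma~\ref{lem:cover} below is a finite-time statement of the same nature. We prove it directly, because an arbitrary set $A$ calls for estimates on \emph{every} ball, and not only near typical points.

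\subsection{Improved and optimal results in specific cases}

A \emph{basic set} is a transitive, locally maximal, uniformly hyperbolic set.

\begin{maintheorem}\label{thm:basic}
Let $W$ be a basic set.
\begin{enumerate}
\item If $\mu$ is an ergodic measure on $W$ of positive entropy and $A$ is $\mu$-small, then
\[
\dimH E^+_{f|W}(A)\ge\delta^\u(\mu)+\sup\{\delta^\s(\mu')\colon\mu'\text{ ergodic on }W\}.
\]
\item We have
\[
\DD(f|_W)=\min\{\dimH A\colon A\subset W,\ E^+_{f|W}(A)=\emptyset\}.
\]
\end{enumerate}
\end{maintheorem}

Thus the hypothesis of Corollary~\ref{cor:DD}(2) is sharp for every basic set: below the threshold the exceptional set has dimension at least $\DD(f|_W)$, and at the threshold it can be empty. There is also an exact threshold for full dimension.

\begin{maintheorem}\label{thm:anosov}
Let $f$ be a transitive $C^2$ Anosov diffeomorphism, and put
\[
D^*=\lim_{\eta\to0}\,\sup\{\dimH\mu\colon\mu\text{ ergodic},\ \delta^\u(\mu)>\dim E^\u-\eta\}.
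\]
If $\dimH A<D^*$, then $\dimH E^+_{f|M}(A)=\dim M$. For every $t>D^*$ there is a set $A$ with $\dimH A\le t$ and $\dimH I^+_{f|M}(A)<\dim M$.
\end{maintheorem}

The number $D^*$ is at least the dimension of the SRB measure. We make no claim about the case $\dimH A=D^*$.

\subsection{Ingredients of the proofs and organization}

As in~\cite{Dol,CG}, we pass to a horseshoe and forbid the words that correspond to a cover of $A$. In the conformal case a ball corresponds essentially to a single word. In general it meets exponentially many cylinders, and these have to be counted.

Under iteration a ball of radius $r$ becomes large in the direction of the exponent $\lambda_i$ at time about $\lambda_i^{-1}\log(1/r)$. Between two such times it lies close to a strong unstable leaf, and so it should branch no faster than the partial entropy of $\mu$ along that leaf. This is the mechanism behind the Ledrappier--Young formula~\cite{LY}. Our main step, Proposition~\ref{pro:count}, shows that on a suitable horseshoe it works for all small balls, with uniform constants. The same estimate is then used twice: to show that few words are forbidden, and to bound the dimension of what survives.

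Section~\ref{sec:dim} collects facts on dimension and constructs the sets which show optimality. Section~\ref{sec:horse} builds the horseshoe and proves the counting estimate. Section~\ref{sec:ent} removes $A$ from the horseshoe. The theorems are proved in Section~\ref{sec:proofs}.

\section{Dimensions}\label{sec:dim}

\subsection{Hausdorff dimension}

Hausdorff dimension is monotone, countably stable and invariant under diffeomorphisms. We also use two standard covering principles (see~\cite[Chapter 4]{Fal}).
\begin{itemize}
\item[(H1)] Let $(\Omega,\nu)$ be a nonzero finite measure space and $y\colon\Omega\to M$ any map. If $y^{-1}(B)$ has outer measure at most $Cr^s$ for every ball $B$ of small radius $r$, then $\dimH y(\Omega)\ge s$.
\item[(H2)] If $\mathfrak m$ is a finite Borel measure on $M$, the set of $x$ satisfying
$\liminf_{r\to0}\log\mathfrak m(B(x,r))/\log r\le t$ has dimension at most $t$.
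\end{itemize}

\subsection{Dimension of hyperbolic measures}

Let $\mu$ be ergodic and hyperbolic, with entropy $h=h_\mu(f)$. Denote its distinct exponents by
\[
\lambda_1>\dots>\lambda_u>0>\lambda_{u+1}>\dots>\lambda_p,
\]
and its Oseledets spaces by $E_1,\dots,E_p$. If $h>0$, both signs occur by Ruelle's inequality. For $1\le i\le u$ and almost every $x$, the set
\[
\cW^i(x)=\Big\{y\colon\limsup_{k\to\infty}\tfrac1k\log d(f^{-k}x,f^{-k}y)\le-\lambda_i\Big\}
\]
is an immersed manifold, with intrinsic distance $d^i$. The local unstable manifold theorem~\cite{Rue,BP} gives the following.
\begin{itemize}
\item[(U)] Let $\max\{\lambda_{i+1},0\}<\kappa<\lambda_i$. For almost every $x$ there are $\varrho(x)>0$ and an embedded disc $\cW^i_{\rm loc}(x)$, a neighborhood of $x$ in $\cW^i(x)$, with two properties. It contains every $y$ such that $d(f^{-k}x,f^{-k}y)\le\varrho(x)e^{-k\kappa}$ for all $k\ge0$. Each of its points $y$ satisfies $d(f^{-k}x,f^{-k}y)\le\varrho(x)^{-1}e^{-k\kappa}d(x,y)$ for all $k\ge0$.
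\end{itemize}

Fix a measurable partition $\xi^i$ subordinate to $\cW^i$: for almost every $x$, the atom $\xi^i(x)$ is a neighborhood of $x$ in $\cW^i(x)$. Let $\mu^i_x$ be the conditional measure on $\xi^i(x)$, and put
\[
V^i(x,k,\rho)=\{y\in\cW^i(x)\colon d^i(f^jx,f^jy)<\rho\text{ for }0\le j\le k\}.
\]
Ledrappier and Young~\cite[Section 7]{LY} proved that there are \emph{partial entropies} $0=h_0\le h_1\le\dots\le h_u=h$ such that, almost everywhere,
\begin{equation}\label{eq:partial}
\lim_{\rho\to0}\limsup_{k\to\infty}-\frac1k\log\mu^i_x(V^i(x,k,\rho))=h_i,
\end{equation}
and such that
\begin{equation}\label{eq:LY}
\delta^\u(\mu)=\sum_{i=1}^u\frac{h_i-h_{i-1}}{\lambda_i},\qquad 0\le\frac{h_i-h_{i-1}}{\lambda_i}\le\dim E_i.
\end{equation}
For the validity of these results in class $C^{1+\alpha}$ see~\cite{BPS,Bro}. The limit in $\rho$ in~\eqref{eq:partial} is increasing, so the $\limsup$ is at most $h_i$ for every $\rho$. The same statements for $f^{-1}$ describe $\delta^\s(\mu)$. By Barreira, Pesin and Schmeling~\cite{BPS}, almost everywhere
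\begin{equation}\label{eq:BPS}
\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=\dimH\mu=\delta^\u(\mu)+\delta^\s(\mu).
\end{equation}
In particular, $\dimH\mu>0$ if and only if $h>0$.

\subsection{A set carrying all measures of small dimension}

The next result is used only for optimality. Its proof borrows the idea of universal coding from information theory; compare the point-to-set principles in~\cite{Din}.

\begin{proposition}\label{pro:universal}
Let $W$ be a compact uniformly hyperbolic set and $t\ge0$. There is a Borel set $A(t)\subset W$ with $\dimH A(t)\le t$ which has full measure for every ergodic measure $\mu$ on $W$ with $\dimH\mu\le t$.
\end{proposition}

\begin{proof}
By hyperbolicity there are a finite Borel partition $\cP$ of $W$ and constants $C,a>0$ such that the atoms of $\cP_k=\bigvee_{j=-k}^kf^{-j}\cP$ have diameter at most $Ce^{-ak}$. Enumerate as $q_1,q_2,\dots$ the stationary Markov measures of finite order on $\cP^\bZ$ with positive rational transition probabilities, and put $q=\sum_j2^{-j}q_j$. For each nonempty atom $Z$ of $\cP_k$, choose $x_Z\in Z$ and write $q(Z)$ for the measure of the corresponding cylinder. Define
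\[
\mathfrak m=\sum_{k\ge1}k^{-2}\sum_{Z\in\cP_k}q(Z)\,\delta_{x_Z},\qquad
A(t)=\Big\{x\in W\colon\liminf_{r\to0}\frac{\log\mathfrak m(B(x,r))}{\log r}\le t\Big\}.
\]
Then $\dimH A(t)\le t$ by (H2).

Let $\mu$ be as in the statement and $\eps>0$. Since $\cP$ generates, the conditional entropies $H_\mu(\cP\,|\bigvee_{j=1}^lf^j\cP)$ converge to $h_\mu(f)$. Approximate the corresponding conditional probabilities, for a large $l$, by positive rationals. Birkhoff's theorem then gives an index $j$ with
\[
\lim_{k\to\infty}-\frac1{2k}\log q_j(\cP_k(x))\le h_\mu(f)+\eps
\]
almost everywhere. By the Shannon--McMillan--Breiman theorem, the sets
\[
Y=Y(k_0)=\{x\colon q(\cP_k(x))\ge e^{-3\eps k}\mu(\cP_k(x))\text{ for all }k\ge k_0\}
\]
therefore increase to a set of full measure.

For small $r$ let $k=\lceil a^{-1}\log(C/r)\rceil$. The atoms of $\cP_k$ which meet $Y\cap B(x,r)$ lie in $B(x,2r)$, so
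\[
\mathfrak m(B(x,2r))\ge k^{-2}e^{-3\eps k}\mu(Y\cap B(x,r)).
\]
By the Besicovitch density theorem and~\eqref{eq:BPS}, the $\liminf$ defining $A(t)$ is at most $t+3\eps/a$ almost everywhere on $Y$. Let $k_0\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Approximating horseshoes}\label{sec:horse}

Fix an ergodic hyperbolic measure $\mu$ with $h>0$, and put $\chi=\min\{\lambda_u,-\lambda_{u+1}\}$. Let $\eps>0$ be small compared with $1$, $h$, $\chi$ and the gaps between the exponents. The letter $c$ denotes positive constants which depend only on $f$ and $\mu$, and \emph{not on $\eps$}. The letter $C$ denotes constants which may depend on the whole construction. We write
\[
d_m(x,y)=\max_{0\le k\le m}d(f^kx,f^ky).
\]

\subsection{Sets close to a strong unstable leaf}

Given $\rho_1>0$, put
\[
\phi_0(k)=0,\qquad\phi_i(k)=\rho_1e^{-k(\lambda_i-2\eps)}\quad(1\le i<u).
\]

\begin{lemma}\label{lem:cover}
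There is $\rho_1>0$ such that for every large $m$ there are a compact set $G_m$ with $\mu(G_m)>1-\eps/4$ and an integer $L\ge1$ with the following property. Let $0\le i<u$, and let $Y$ be a subset of the $1/L$-neighborhood of $G_m$ such that
\begin{equation}\label{eq:leaf}
d(f^{-k}y,f^{-k}y')\le1/L+\phi_i(k)\quad\text{for all }y,y'\in Y,\ 0\le k\le L.
\end{equation}
Then $Y$ can be partitioned into at most $e^{m(h_i+c\eps)}$ sets of $d_m$-diameter at most $e^{-3\eps m}$.
\end{lemma}

\begin{proof}
Let $1\le i<u$ and $B_m(x)=\{y\colon d_m(x,y)<e^{-4\eps m}\}$. (Bowen balls with exponentially small radius are the neutralized balls of~\cite{BR}.) We first estimate $\mu^i_x(B_m(x))$.

Since $\lambda_i-2\eps>\chi$, property (U) gives $\rho>0$ and a set $Z$ of positive measure such that
\[
z\in Z,\ y\in\cW^i(z),\ d^i(y,z)<\rho\quad\Longrightarrow\quad d(f^{-k}y,f^{-k}z)\le e^{-k\chi}\ \text{ for all }k\ge0.
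\]
Let $m'$ be the first time not less than $(1+5\eps/\chi)m$ with $f^{m'}x\in Z$. Then $V^i(x,m',\rho)\subset B_m(x)$. For almost every $x$ we have $m'/m\to1+5\eps/\chi$ by the ergodic theorem. Hence~\eqref{eq:partial} shows that, for almost every $x$ and all large $m$,
\begin{equation}\label{eq:mass}
\mu^i_x(B_m(x))\ge e^{-m(h_i+c\eps)}.
\end{equation}
By (U) and subordination, for almost every $x$ and all small $\rho_1$ we also have
\begin{equation}\label{eq:atom}
\{y\colon d(f^{-k}x,f^{-k}y)\le\phi_i(k)\text{ for all }k\ge0\}\subset\xi^i(x).
\end{equation}
Fix $\rho_1$ so that~\eqref{eq:atom} holds for all $1\le i<u$ outside a set of measure less than $\eps/8$. For large $m$ there is then a compact set $G_m$ with $\mu(G_m)>1-\eps/4$ on which both~\eqref{eq:mass} and~\eqref{eq:atom} hold for all $1\le i<u$. We may assume that $4e^{-\eps m}\le1$.

Suppose that no $L$ works. Then some $i$ fails for infinitely many $L$. Put $S=\lfloor e^{m(h_i+c\eps)}\rfloor+1$. For each such $L$, the offending set $Y$ contains $S$ points at mutual $d_m$-distance at least $2e^{-4\eps m}$; otherwise it would be covered by $S-1$ balls of $d_m$-diameter at most $4e^{-4\eps m}$. Passing to a limit, we obtain points $y_1,\dots,y_S\in G_m$ with the same separation and with
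\[
d(f^{-k}y_1,f^{-k}y_j)\le\phi_i(k)\quad\text{for all }k\ge0\text{ and all }j.
\]
For $i=0$ this is impossible, because $S\ge2$. For $i\ge1$ all $y_j$ lie in $\xi^i(y_1)$, by~\eqref{eq:atom}. The disjoint sets $B_m(y_j)$ then have total $\mu^i_{y_1}$-measure greater than $1$, by~\eqref{eq:mass}. This is a contradiction.
\end{proof}

The property in the lemma persists when $\rho_1$ or $G_m$ is made smaller or $L$ larger. We apply the lemma to both $f$ and $f^{-1}$, with common $\rho_1$, $m$ and $L$.

\subsection{Construction of the horseshoe}

The construction is Katok's~\cite{Kat}, with return times that are long compared with the numbers $m$ and $L$. Choose $\gamma\in(0,\eps)$ so small that, for all $i$,
\begin{equation}\label{eq:gamma}
e^{\lambda_i-\eps}-2\gamma\ge e^{\lambda_i-2\eps},\qquad e^{\lambda_i+\eps}+2\gamma\le e^{\lambda_i+2\eps}.
\end{equation}
Give $\bR^{\dim M}=\bigoplus_i\bR^{\dim E_i}$ the norm $|\cdot|$ equal to the maximum of the Euclidean norms of the components. Write $z=(z^\u,z^\s)$ for the parts with $i\le u$ and $i>u$.

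We use Lyapunov charts (see~\cite[Section 8]{LY} and~\cite[Chapter 5]{BP}; the constants are normalized by a linear rescaling). On an invariant set of full measure there are a measurable function $\ell\ge1$ and a measurable family of linear isomorphisms $\Theta_x\colon\bR^{\dim M}\to T_xM$ such that the maps $\Phi_x=\exp_x\circ\,\Theta_x$, restricted to the unit ball, satisfy:
\begin{itemize}
\item[(L1)] $e^{-\eps}\le\ell(fx)/\ell(x)\le e^\eps$.
\item[(L2)] $\ell(x)^{-1}|z-z'|\le d(\Phi_xz,\Phi_xz')\le|z-z'|$.
\item[(L3)] The map $f_x=\Phi_{fx}^{-1}\circ f\circ\Phi_x$ sends $\{|z|\le1/\ell(x)\}$ into $\{|z|\le1/2\}$, and $\|Df_x-\Lambda_x\|\le\gamma$ there, where $\Lambda_x=Df_x(0)$. The map $\Lambda_x$ preserves each factor, and multiplies lengths in the $i$th factor by numbers in $[e^{\lambda_i-\eps},e^{\lambda_i+\eps}]$.
\end{itemize}
We now make four choices, in this order.

\smallskip
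\emph{Step 1: a Pesin set.} By Lusin's theorem and the Brin--Katok formula~\cite{BK}, there are a compact set $P\subset\supp\mu$ with $\mu(P)>1-\eps/2$ and constants $\ell_*,\rho_0,n_0$ as follows. The maps $\ell$ and $x\mapsto\Theta_x$ are continuous on $P$, we have $\ell\le\ell_*$ on $P$, and
\begin{equation}\label{eq:BK}
\mu\{y\colon d_{n-1}(x,y)\le\rho_0\}\le e^{-n(h-\eps)}\quad\text{for }x\in P,\ n\ge n_0.
\end{equation}

\emph{Step 2: the short time scale.} Fix $m\ge1/\eps$ so large that Lemma~\ref{lem:cover} applies to $f$ and $f^{-1}$, and
\begin{equation}\label{eq:m}
e^{\eps m}>2\ell_*^2,\qquad e^{-3\eps m}\le\min\{\rho_1/\ell_*,\,\rho_0/2\}.
\end{equation}
Let $L$ be given by that lemma, and let $G$ be the intersection of $P$ with the two sets $G_m$. Thus $\mu(G)>1-\eps$. Put
\[
\tau=\min\{1/(2L),\,\rho_0/4,\,\eps\}.
\]

\emph{Step 3: the base.} Apply Birkhoff's theorem to $f^m$, which need not be ergodic. The frequency of visits to $M\setminus G$ has integral less than $\eps$, so it is at most $2\eps$ on a set of measure greater than $1/2$. Hence there are a set $Q\subset G$ of positive measure and an integer $q_0$ such that
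\begin{equation}\label{eq:freq}
\#\{0\le j<q\colon f^{jm}x\notin G\}\le3\eps q\quad\text{for }x\in Q,\ q\ge q_0.
\end{equation}
We take $Q$ of such small diameter that, for $x,x'\in Q$, we have $\ell(x)\le e^\eps\ell(x')$, and $\Psi=\Phi_{x'}^{-1}\circ\Phi_x$ is defined on $\{|z|\le1/2\}$ with
\begin{equation}\label{eq:jump}
|\Psi(0)|\le\frac{\gamma\tau}{2\ell_*},\qquad\|D\Psi-{\rm id}\|\le\frac{\gamma}{e^{\lambda_1+\eps}+\gamma}.
\end{equation}

\emph{Step 4: the alphabet.} By Khintchine's recurrence theorem there are arbitrarily large $n=qm$ with $\mu(Q\cap f^{-n}Q)\ge\mu(Q)^2/2$. Take a maximal subset of $Q\cap f^{-n}Q$ whose points are at mutual $d_{n-1}$-distance greater than $\rho_0$. By~\eqref{eq:BK} it has at least $\frac12\mu(Q)^2e^{n(h-\eps)}$ elements. The set $\{0\le j<q\colon f^{jm}x\in G\}$ takes at most $2^q\le e^{\eps n}$ values. So, for large $n$, it is constant on a subset $\cA$ with
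\begin{equation}\label{eq:beta}
\#\cA\ge2\beta,\qquad\text{where }\beta=e^{n(h-3\eps)}>1.
\end{equation}
We fix such $n$ and $\cA$.

\smallskip
Let $\sigma$ be the shift on $\cA^\bZ$. To $\omega\in\cA^\bZ$ we attach the pseudo-orbit
\[
x_k=x_k(\omega)=f^{k-jn}(\omega_j)\quad\text{for }jn\le k<(j+1)n,
\]
and we abbreviate $\ell_k=\ell(x_k)$ and $\Lambda_k=\Lambda_{x_k}$. Note that $x_k\in\supp\mu$ and $e^{-2\eps}\le\ell_{k+1}/\ell_k\le e^{2\eps}$. By (L3) and~\eqref{eq:jump}, on $\{|z|\le1/\ell_k\}$ we can write
\begin{equation}\label{eq:psi}
\Phi_{x_{k+1}}^{-1}\circ f\circ\Phi_{x_k}=\Lambda_k+\psi_k,\qquad{\rm Lip}(\psi_k)\le2\gamma,\quad\ell_k|\psi_k(0)|\le\gamma\tau.
\end{equation}

A time $k\in m\bZ$ is \emph{good} if $x_k(\omega)\in G$. The set of good times does not depend on $\omega$, has period $n$, and contains $n\bZ$. A \emph{step} is an interval $[a,b]$ between consecutive good times. It is \emph{short} if $b-a=m$, and \emph{long} otherwise. By~\eqref{eq:freq}, the long steps in one period have total length at most $6\eps n$. By (L1),
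\begin{equation}\label{eq:ellstep}
\ell_k\le\ell_*e^{\eps(b-a)}\quad\text{for every $k$ in a step }[a,b].
\end{equation}

We say that a point $y$ is \emph{in the charts of $\omega$} at time $k$ if $f^ky=\Phi_{x_k}(z)$ with $|z|\le1/\ell_k$. It \emph{follows $\omega$} at time $k$ if moreover $|z|\le\tau/\ell_k$; in that case $d(f^ky,x_k)\le\tau$. It follows $\omega$ \emph{forward} if this holds for all $k\ge0$, and \emph{backward} if it holds for all $k\le0$.

\begin{lemma}\label{lem:pair}
Let $a\le b$ be good times, and let $y,y'$ be in the charts of $\omega$ at all times in $[a,b]$. Put $\Delta_k=d(f^ky,f^ky')$. Then for $0\le i\le p$ and $a\le k\le b$,
\[
\Delta_k\le\ell_*\max\big\{e^{(k-a)(\lambda_{i+1}+2\eps)}\Delta_a,\ e^{-(b-k)(\lambda_i-2\eps)}\Delta_b\big\},
\]
where the first term is omitted if $i=p$ and the second if $i=0$.
\end{lemma}

\begin{proof}
Let $v_k$ be the difference of the chart coordinates of $f^ky$ and $f^ky'$. By~\eqref{eq:psi}, $|v_{k+1}-\Lambda_kv_k|\le2\gamma|v_k|$. By (L2) it suffices to prove the estimate for $|v_k|$ in place of $\Delta_k$, without the factor $\ell_*$. The cases $i=0$ and $i=p$ follow at once from~\eqref{eq:gamma}.

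Otherwise write $v_k=(v_k',v_k'')$, where $v_k'$ consists of the first $i$ components. By~\eqref{eq:gamma} we always have $|v''_{k+1}|\le e^{\lambda_{i+1}+2\eps}|v_k|$. If $|v_k'|\ge|v_k''|$, then also
\[
|v'_{k+1}|\ge e^{\lambda_i-2\eps}|v_k|\ge|v''_{k+1}|.
\]
So the inequality $|v_k'|\ge|v_k''|$ persists once it holds. If it holds at time $k$, then $|v_b|\ge e^{(b-k)(\lambda_i-2\eps)}|v_k|$. If it fails at time $k$, it fails throughout $[a,k]$, and then $|v_k|\le e^{(k-a)(\lambda_{i+1}+2\eps)}|v_a|$.
\end{proof}

\begin{lemma}\label{lem:shadow}
The following hold.
\begin{enumerate}
\item Suppose that $y$ follows $\omega$, that $y'$ follows $\omega'$, and that $d(f^ky,f^ky')\le\rho_0/2$, all for $jn\le k<(j+1)n$. Then $\omega_j=\omega_j'$.
\item Each $\omega$ is followed at all times by a unique point $\pi(\omega)$. The map $\pi$ is continuous and injective, and $f^n\circ\pi=\pi\circ\sigma$.
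\item For each $\omega$ and each $z_*\in\bR^{\dim E^\s}$ with $|z_*|\le\tau/\ell_*$, some point $y(\omega,z_*)=\Phi_{\omega_0}(z^\u,z_*)$ follows $\omega$ forward.
\item If $y$ follows $\omega$ forward, then $d(f^ky,f^k\pi(\omega))\to0$ as $k\to\infty$.
\item There is $\zeta>0$ such that, for all $\omega$, $k$ and $y$, if $d(f^ky,f^k\pi(\omega))\le\zeta$ then $y$ follows $\omega$ at time $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $d_{n-1}(\omega_j,\omega_j')\le2\tau+\rho_0/2\le\rho_0$, so the letters agree.

Consider sequences $(z_k)_{k\in\bZ}$ with the norm $\sup_k\ell_k|z_k|$. On the closed ball of radius $\tau$ define a map $z\mapsto\tilde z$ by
\[
\tilde z^\s_{k+1}=\Lambda_kz_k^\s+\psi_k^\s(z_k),\qquad
\tilde z^\u_k=\Lambda_k^{-1}\big(z_{k+1}^\u-\psi_k^\u(z_k)\big).
\]
Put $\theta=e^{2\eps}(e^{-\chi+\eps}+3\gamma)$, which is less than $1$ because $\eps$ is small. By~\eqref{eq:psi} this map is a $\theta$-contraction with values in the ball of radius $\theta\tau$. Its fixed points are exactly the coordinate sequences of points following $\omega$. This gives the existence and uniqueness of $\pi(\omega)$, and hence $f^n\circ\pi=\pi\circ\sigma$. It also gives (5), since $\theta<1$ and only finitely many charts occur. The same argument for sequences $(z_k)_{k\ge0}$, with $\tilde z_0^\s=z_*$, proves (3).

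Injectivity of $\pi$ follows from (1). Continuity follows from Lemma~\ref{lem:pair} with $i=u$ on the intervals $[-jn,jn]$. The same lemma on $[0,jn]$, with $j\to\infty$, gives (4).
\end{proof}

\subsection{Counting the words that meet a ball}

\begin{proposition}\label{pro:count}
There are $C,r_0>0$ and, for $0<r<r_0$, integers $J^\pm=J^\pm(r)$ with $1\le J^\pm\le C\log(1/r)$, such that the following holds for every ball $B\subset M$ of radius $r$. The sets
\[\begin{split}
\cF^+(B)&=\{\omega_0\dots\omega_{J^+-1}\colon\text{some point of $B$ follows $\omega$ forward}\},\\
\cF^-(B)&=\{\omega_{-J^-}\dots\omega_{-1}\colon\text{some point of $B$ follows $\omega$ backward}\}
\end{split}\]
satisfy
\[
\#\cF^+(B)\le C\beta^{J^+}r^{\delta^\u(\mu)-c\eps},\qquad
\#\cF^-(B)\le C\beta^{J^-}r^{\delta^\s(\mu)-c\eps}.
\]
\end{proposition}

\begin{proof}
We treat $\cF^+(B)$. Define
\[
R=-\log(2L\ell_*r),\qquad t_0=0,\qquad t_i=\frac R{\lambda_i+2\eps}\quad(1\le i\le u),
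\]
and let $J=J^+=\lfloor t_u/n\rfloor$. For each word of $\cF^+(B)$ choose one pair $(\omega,y)$ which realizes it, with $y\in B$ following $\omega$ forward.

We partition this finite set of pairs more and more finely, going through the steps in $[0,Jn]$ from left to right. After a step $[a,b]$ has been treated, any two pairs $(\omega,y)$ and $(\omega',y')$ in one class will satisfy
\begin{equation}\label{eq:close}
d(f^ky,f^ky')\le e^{-3\eps(b-a)}\quad\text{for }a\le k\le b.
\end{equation}
By~\eqref{eq:m} and Lemma~\ref{lem:shadow}(1), the final classes are singletons. So it suffices to bound the number of pieces into which a class is cut at each step.

\smallskip
\emph{Long steps, and steps with $a<L$.} Let $\lambda_*\ge0$ be such that $e^{\lambda_*}$ is a Lipschitz constant for $f$ and $f^{-1}$. Partition $M$ into at most $e^{c(b-a)}$ sets of diameter at most $e^{-(\lambda_*+3\eps)(b-a)}$, and cut each class according to the set containing $f^ay$. This achieves~\eqref{eq:close}. These steps have total length at most $6\eps t_u+L+n$.

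\smallskip
\emph{Short steps with $a\ge L$.} Let $0\le i<u$ be such that $t_i<a\le t_{i+1}$. Take two pairs $(\omega,y)$ and $(\omega',y')$ of one class.

We claim that $y'$ is in the charts of $\omega$ throughout $[0,a]$. Indeed, let $k$ belong to an earlier step $[a',b']$. By~\eqref{eq:close}, \eqref{eq:m} and~\eqref{eq:ellstep},
\[
d(f^ky,f^ky')\le e^{-3\eps(b'-a')}<\tfrac12\ell_k^{-2}.
\]
The chart coordinate of $f^ky$ has norm at most $1/(2\ell_k)$. So by (L2) the set $\Phi_{x_k}(\{|z|\le1/\ell_k\})$ contains the open ball of radius $\frac12\ell_k^{-2}$ about $f^ky$. This proves the claim.

Now apply Lemma~\ref{lem:pair} on $[0,a]$. We have $\Delta_0\le2r$. By~\eqref{eq:close} for the preceding step and by~\eqref{eq:m}, we have $\Delta_a\le\rho_1/\ell_*$. Hence, for $0\le k\le L$,
\[
d(f^{a-k}y,f^{a-k}y')\le2\ell_*r\,e^{a(\lambda_{i+1}+2\eps)}+\phi_i(k)\le1/L+\phi_i(k),
\]
where the last inequality uses $a\le t_{i+1}$. Thus the points $f^ay$ of the class satisfy~\eqref{eq:leaf}. Each of them is within $\tau<1/L$ of $G$, because $a$ is good. Lemma~\ref{lem:cover} therefore achieves~\eqref{eq:close} by cutting the class into at most $e^{m(h_i+c\eps)}$ pieces. For a given $i$, these steps have total length at most $t_{i+1}-t_i+m$.

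\smallskip
Multiplying over all steps, we get
\[
\log\#\cF^+(B)\le\sum_{i=0}^{u-1}(t_{i+1}-t_i)h_i+c\eps t_u+C.
\]
On the other hand, $J\log\beta\ge t_u(h_u-3\eps)-C$. Summation by parts, the bound $t_u\le R/\chi$ and~\eqref{eq:LY} now give
\[
\log\big(\beta^{-J}\#\cF^+(B)\big)\le-\sum_{i=1}^ut_i(h_i-h_{i-1})+c\eps t_u+C\le-R\,(\delta^\u(\mu)-c\eps)+C.
\]
This is the required estimate.

For $\cF^-(B)$ reverse time. Lemma~\ref{lem:cover} was applied to $f^{-1}$ as well. Lemma~\ref{lem:pair} is unchanged when time and the signs of the exponents are reversed. The bounds on steps and Lemma~\ref{lem:shadow}(1) do not involve a direction of time. So the same argument applies.
\end{proof}

\section{Entropies}\label{sec:ent}

We use Bowen's entropy~\cite{Bow} in its form with dynamical balls (see~\cite{Pes}). For $Z\subset M$ and $\rho>0$, let $h_\rho(f,Z)$ be the infimum of those $s$ for which, for every $k_0$, the set $Z$ has countable covers by balls $\{y\colon d_{k_j}(y_j,y)<\rho\}$ with $k_j\ge k_0$ and with $\sum_je^{-sk_j}$ arbitrarily small. Then $h(f,Z)=\sup_\rho h_\rho(f,Z)$. This quantity is monotone, countably stable, and unchanged when $Z$ is replaced by $fZ$. For compact invariant $Z$ it is the topological entropy of $f|_Z$.

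The next lemma takes the place of Dolgopyat's result on forbidden words~\cite[Section 3]{Dol}. The counting argument is due to Rosenfeld~\cite{Ros}; we include it because we need the resulting measure.

\begin{lemma}\label{lem:words}
Let $\cA$ be a finite alphabet with $\#\cA\ge2\beta>2$. Let $\cU$ be a family of nonempty finite words such that
\begin{equation}\label{eq:words}
\sum_{U\in\cU}|U|\,\beta^{-|U|}\le1,
\end{equation}
where $|U|$ is the length of $U$. Let $\Sigma\subset\cA^\bZ$ be the subshift of sequences containing no word of $\cU$. Then $\Sigma$ carries a probability measure $\nu$ which gives mass at most $\beta^{-l}$ to every cylinder of length $l$, at any position. In particular, $h(\sigma|_\Sigma)\ge\log\beta$.
\end{lemma}

\begin{proof}
For finite $I\subset\bZ$, call a map $I\to\cA$ admissible if it shows no word of $\cU$ on an interval contained in $I$. Let $\cN(I)$ be the number of admissible maps, with $\cN(\emptyset)=1$. We prove by induction on $\#I$ that
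\[
\cN(I\cup\{k\})\ge\beta\,\cN(I)\quad\text{for }k\notin I.
\]
The induction hypothesis implies that
\begin{equation}\label{eq:remove}
\cN(I')\le\beta^{-\#(I\setminus I')}\cN(I)\quad\text{for }I'\subset I.
\end{equation}
An inadmissible extension to $I\cup\{k\}$ of an admissible map on $I$ shows some $U\in\cU$ on an interval $\Delta\ni k$. For each $U$ there are at most $|U|$ such intervals. Given $U$ and $\Delta$, the extension is determined by its restriction to $I\setminus\Delta$, which is admissible. Therefore
\[
\cN(I\cup\{k\})\ge\Big(\#\cA-\sum_{U\in\cU}|U|\beta^{1-|U|}\Big)\cN(I)\ge\beta\,\cN(I).
\]

So~\eqref{eq:remove} holds for all finite $I$. Take the uniform measure on the admissible maps on $I=[-j,j]\cap\bZ$, extended by a fixed letter outside $I$. By~\eqref{eq:remove} it gives mass at most $\beta^{-l}$ to each cylinder of length $l$ located in $I$. Any weak$^*$ limit $\nu$ as $j\to\infty$ is as required. Finally, at least $\beta^l$ cylinders of length $l$ at position $0$ must meet $\Sigma$, which gives the entropy bound.
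\end{proof}

We return to the horseshoe of Section~\ref{sec:horse}.

\begin{proposition}\label{pro:avoid}
Let $A=A_1\cup A_2$ be $\mu$-small. If $\eps$ is small enough, there are a subshift $\Sigma\subset\cA^\bZ$ and a probability measure $\nu$ on $\Sigma$ with the following properties.
\begin{enumerate}
\item The compact invariant set $K=\bigcup_{k=0}^{n-1}f^k\pi(\Sigma)$ is disjoint from $A$, and $h(f|_K)\ge h-3\eps$.
\item Every point that follows some $\omega\in\Sigma$ forward belongs to
\[
E^+_{f|M}(A)\cup\bigcup_{k\ge0}f^{-k}A_1.
\]
\item Let $B$ be a ball of radius $r<r_0$. The sequences followed forward by some point of $B$ have outer $\nu$-measure at most $Cr^{\delta^\u(\mu)-c\eps}$. Those followed backward by some point of $B$ have outer $\nu$-measure at most $Cr^{\delta^\s(\mu)-c\eps}$. Moreover, $\nu(\pi^{-1}B)\le Cr^{\dimH\mu-2c\eps}$.
\end{enumerate}
\end{proposition}

\begin{proof}
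Let $c$ be the constant of Proposition~\ref{pro:count}. It does not depend on $\eps$, so for small $\eps$ there are $s_1,s_2$ with
\[
\dimH A_1<s_1<\dimH\mu-2c\eps,\qquad h(f,A_2)<s_2<h-3\eps.
\]
Put $A_i'=\bigcup_{k=0}^{n-1}f^{-k}A_i$ for $i=1,2$. These sets have the same dimension and entropy as $A_i$. We define a family $\cU$ of forbidden words in two parts.

Cover $A_1'$ by balls $B_j$ of radii $r_j<r_0$. Forbid all concatenations $U^-U^+$ with $U^\pm\in\cF^\pm(B_j)$, for every $j$. By Proposition~\ref{pro:count} and~\eqref{eq:BPS}, these words contribute to the sum in~\eqref{eq:words} at most
\[
C\sum_j\log(1/r_j)\,r_j^{\dimH\mu-2c\eps}\le C\sum_jr_j^{s_1}.
\]
The constants do not depend on the cover, so a suitable cover makes this at most $1/2$.

Cover $A_2'$ by balls $\{y\colon d_{k_j}(y_j,y)<\rho_0/4\}$ with $k_j\ge n$. By Lemma~\ref{lem:shadow}(1), all sequences followed forward by points of the $j$th ball have the same word in the positions $0,\dots,\lfloor k_j/n\rfloor-1$. Forbid this word, if there is one. These words contribute at most
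\[
\beta\sum_jk_je^{-k_j(h-3\eps)}\le C\sum_je^{-s_2k_j},
\]
which is again at most $1/2$ for a suitable cover.

Let $\Sigma$ and $\nu$ be given by Lemma~\ref{lem:words}, which applies by~\eqref{eq:beta}. By construction, no point of $A_1'$ follows a sequence of $\Sigma$ in both directions, and no point of $A_2'$ follows one forward. Hence $\pi(\Sigma)$ misses $A_1'\cup A_2'$, that is, $K\cap A=\emptyset$. By Lemma~\ref{lem:shadow}(2), $K$ is compact and invariant, and $h(f|_K)\ge\frac1n\log\beta=h-3\eps$. This proves (1).

Let $y$ follow $\omega\in\Sigma$ forward. Then $f^{jn}y$ follows $\sigma^j\omega\in\Sigma$ forward for every $j\ge0$, so the forward orbit of $y$ misses $A_2$. By Lemma~\ref{lem:shadow}(4), $\omega_f(y)$ lies in $K$ and so misses $A$. Thus $y\in E^+_{f|M}(A)$ unless its forward orbit meets $A_1$. This proves (2).

The three sets in (3) are covered by $\#\cF^+(B)$, $\#\cF^-(B)$ and $\#\cF^-(B)\cdot\#\cF^+(B)$ cylinders, of lengths $J^+$, $J^-$ and $J^-+J^+$ respectively. So (3) follows from Proposition~\ref{pro:count} and Lemma~\ref{lem:words}.
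\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ from Proposition~\ref{pro:avoid}. It misses $A$ and has entropy at least $h_\mu(f)-3\eps$. Each of its points is within $\tau\le\eps$ of some $x_k(\omega)\in\supp\mu$. By Proposition~\ref{pro:avoid}(3) and (H1), we have $\dimH K\ge\dimH\mu-2c\eps$. Taking $\eps$ small proves the first assertion.

If $W\supset\supp\mu$ is locally maximal and $\eta$ is small, then $K\subset W$. Since $K$ is compact, invariant and disjoint from $A$, it lies in $E^+_{f|W}(A)$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ambient}]
Take $\Sigma$ and $\nu$ from Proposition~\ref{pro:avoid}. Choose a letter $w$ such that $\Sigma_w=\{\omega\in\Sigma\colon\omega_0=w\}$ has positive measure. Give
\[
\Omega=\Sigma_w\times\{z_*\in\bR^{\dim E^\s}\colon|z_*|\le\tau/\ell_*\}
\]
the product of $\nu$ and Lebesgue measure, and let $y\colon\Omega\to M$ be the map of Lemma~\ref{lem:shadow}(3).

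Let $B$ be a ball of small radius $r$. The condition $y(\omega,z_*)\in B$ confines $\omega$ to a set of outer measure at most $Cr^{\delta^\u(\mu)-c\eps}$. By (L2) for the chart $\Phi_w$, it confines $z_*$ to a set of diameter at most $2\ell_*r$. Hence (H1) gives
\[
\dimH y(\Omega)\ge\dim E^\s+\delta^\u(\mu)-c\eps.
\]
Since $\dim E^\s\ge\delta^\s(\mu)$, for small $\eps$ the right-hand side exceeds $\dimH A_1$, which is the dimension of $\bigcup_{k\ge0}f^{-k}A_1$. By Proposition~\ref{pro:avoid}(2), the same lower bound therefore holds for $E^+_{f|M}(A)$. Let $\eps\to0$. For an SRB measure, $\delta^\u(\mu)=\dim E^\u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
(1) It suffices to consider $\mu'$ with $\delta^\s(\mu')\ge\delta^\s(\mu)$; such a measure has positive entropy. Apply Proposition~\ref{pro:avoid} to $\mu$ and $A$, obtaining $\Sigma,\nu,\pi$. Apply it also to $\mu'$ and $\emptyset$, obtaining $\Sigma',\nu',\pi'$. For small $\eps$ both horseshoes lie in $W$. Let $\zeta$ be as in Lemma~\ref{lem:shadow}(5) for both.

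Choose cylinders $Z\subset\Sigma$ and $Z'\subset\Sigma'$ of positive measure whose images have very small diameter. By transitivity there are $x\in W$ and $k\ge2$ with $x$ very close to $\pi'(Z')$ and $f^kx$ very close to $\pi(Z)$. For $(\omega',\omega)\in Z'\times Z$, concatenate the backward orbit of $\pi'(\omega')$, the points $fx,\dots,f^{k-1}x$, and the forward orbit of $\pi(\omega)$. By the shadowing lemma for locally maximal hyperbolic sets~\cite[Chapter 18]{KH}, this pseudo-orbit is $\zeta$-shadowed by an orbit in $W$. So there is a point $y=y(\omega',\omega)\in W$ such that $y$ follows $\omega$ forward and $f^{-k}y$ follows $\omega'$ backward.

If $B$ is a ball of radius $r$, then $f^{-k}B$ lies in a ball of radius $Cr$. By Proposition~\ref{pro:avoid}(3), the set $y^{-1}(B)$ has outer $\nu'\times\nu$-measure at most $Cr^{\delta^\u(\mu)+\delta^\s(\mu')-c\eps}$, where $c$ now depends also on $\mu'$. By (H1),
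\[
\dimH y(Z'\times Z)\ge\delta^\u(\mu)+\delta^\s(\mu')-c\eps,
\]
and this exceeds $\dimH A_1$ for small $\eps$. By Proposition~\ref{pro:avoid}(2), the same bound holds for $W\cap E^+_{f|M}(A)=E^+_{f|W}(A)$. Let $\eps\to0$.

(2) If $\dimH A<\DD(f|_W)$, then $E^+_{f|W}(A)\ne\emptyset$ by Corollary~\ref{cor:DD}. Conversely, let $A=A(t)$ be given by Proposition~\ref{pro:universal} for $t=\DD(f|_W)$. Every ergodic measure on $W$ has dimension at most $t$, so it gives full measure to $A$. For each $x\in W$ the set $\omega_f(x)$ carries an ergodic measure, and therefore meets $A$. Thus even $I^+_{f|W}(A)$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anosov}]
Let $\dimH A<D^*$. For every $\eta>0$ there is an ergodic $\mu$ with $\dimH\mu>\dimH A$ and $\delta^\u(\mu)>\dim E^\u-\eta$. Theorem~\ref{thm:ambient} gives $\dimH E^+_{f|M}(A)\ge\dim M-\eta$, which proves the first assertion.

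Now let $t>D^*$, and let $A=A(t)$ be given by Proposition~\ref{pro:universal} for $W=M$. There is $\eta\in(0,1)$ such that every ergodic $\mu$ with $\dimH\mu>t$ has $\delta^\u(\mu)\le\dim E^\u-\eta$. For invariant $\mu$ put
\[
\Pi(\mu)=h_\mu(f)-\int\log|\det Df|_{E^\u}|\,d\mu.
\]
This function is upper semicontinuous, because $f$ is expansive, and it respects ergodic decompositions. Let $\chi_0>0$ be a lower bound for the positive exponents of all ergodic measures, and put $b=\chi_0\eta/3$. For ergodic $\mu$ with $\dimH\mu>t$, formula~\eqref{eq:LY} yields
\[
\Pi(\mu)=-\sum_{i=1}^u\lambda_i\Big(\dim E_i-\frac{h_i-h_{i-1}}{\lambda_i}\Big)\le-\chi_0\big(\dim E^\u-\delta^\u(\mu)\big)\le-3b.
\]
If $x\in I^+_{f|M}(A)$, every ergodic measure on $\omega_f(x)$ gives zero mass to $A$, and so has dimension greater than $t$. Hence every limit point $\mu$ of the empirical measures $\mathsf e_k(x)=\frac1k\sum_{j=0}^{k-1}\delta_{f^jx}$ satisfies $\Pi(\mu)\le-3b$.

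Use the Wasserstein distance on probability measures. By upper semicontinuity, the set $\{\Pi\le-3b\}$ is covered by countably many open balls $V$ such that $\Pi\le-2b$ at all invariant measures in the concentric closed ball $V'$ of twice the radius. With $X_k(V)=\{x\colon\mathsf e_k(x)\in V\}$ we have
\[
I^+_{f|M}(A)\subset\bigcup_V\limsup_{k\to\infty}X_k(V).
\]
The large deviation upper bound for transitive $C^2$ Anosov diffeomorphisms~\cite{OP,Kif} states that, for every closed set $V'$ of probability measures,
\[
\limsup_{k\to\infty}\frac1k\log\vol\{x\colon\mathsf e_k(x)\in V'\}\le\sup\{\Pi(\mu)\colon\mu\in V'\text{ invariant}\}.
\]
Let $\lambda=1+\log{\rm Lip}(f)$. For large $k$, the $e^{-\lambda k}$-neighborhood of $X_k(V)$ lies in $\{x\colon\mathsf e_k(x)\in V'\}$, so it has volume at most $e^{-bk}$. Consequently $X_k(V)$ is covered by at most $Ce^{k(\lambda\dim M-b)}$ balls of radius $2e^{-\lambda k}$. It follows that $\limsup_kX_k(V)$ has dimension at most $\dim M-b/\lambda$. This bound does not depend on $V$, so $\dimH I^+_{f|M}(A)<\dim M$.
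\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform Hyperbolicity}, Cambridge University Press, 2007.

\bibitem{BPS} L. Barreira, Ya. Pesin and J. Schmeling, \emph{Dimension and product structure of hyperbolic measures}, Ann. of Math. \textbf{149} (1999), 755--783.

\bibitem{BR} S. Ben Ovadia and F. Rodriguez Hertz, \emph{Neutralized local entropy and dimension bounds for invariant measures}, Int. Math. Res. Not. (2024).

\bibitem{Bow} R. Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. \textbf{184} (1973), 125--136.

\bibitem{BK} M. Brin and A. Katok, \emph{On local entropy}, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 30--38.

\bibitem{Bro} A. Brown, \emph{Smoothness of stable holonomies inside center-stable manifolds}, Ergodic Theory Dynam. Systems \textbf{42} (2022); arXiv:1608.05886.

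\bibitem{CG} S. Campos and K. Gelfert, \emph{Exceptional sets for nonuniformly hyperbolic diffeomorphisms}, arXiv:1801.00023.

\bibitem{Dan} S. G. Dani, \emph{On orbits of endomorphisms of tori and the Schmidt game}, Ergodic Theory Dynam. Systems \textbf{8} (1988), 523--529.

\bibitem{Din} E. Dinowitz, \emph{Point-to-set principles in dynamical systems}, arXiv:2607.21976.

\bibitem{Dol} D. Dolgopyat, \emph{Bounded orbits of Anosov flows}, Duke Math. J. \textbf{87} (1997), 87--114.

\bibitem{Fal} K. Falconer, \emph{Fractal Geometry}, 2nd ed., Wiley, 2003.

\bibitem{Her} M. Herman, \emph{Construction d'un diff\'eomorphisme minimal d'entropie topologique non nulle}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 65--76.

\bibitem{Kat} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

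\bibitem{Kif} Y. Kifer, \emph{Large deviations in dynamical systems and stochastic processes}, Trans. Amer. Math. Soc. \textbf{321} (1990), 505--524.

\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms. Part II: Relations between entropy, exponents and dimension}, Ann. of Math. \textbf{122} (1985), 540--574.

\bibitem{LTTY} G. Liao, H. Tao, Y. Tong and J. Yang, \emph{Continuity properties of partial entropy}, arXiv:2605.13273.

\bibitem{OP} S. Orey and S. Pelikan, \emph{Deviations of trajectory averages and the defect in Pesin's formula for Anosov diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{315} (1989), 741--753.

\bibitem{Pes} Ya. Pesin, \emph{Dimension Theory in Dynamical Systems}, University of Chicago Press, 1997.

\bibitem{QW} C. Qu and J. Wang, \emph{Exceptional sets for average conformal dynamical systems}, arXiv:2202.11404.

\bibitem{Ros} M. Rosenfeld, \emph{Finding lower bounds on the growth and entropy of subshifts over countable groups}, arXiv:2204.00394.

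\bibitem{Rue} D. Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IH\'ES \textbf{50} (1979), 27--58.

\bibitem{Urb} M. Urba\'nski, \emph{The Hausdorff dimension of the set of points with nondense orbit under a hyperbolic dynamical system}, Nonlinearity \textbf{4} (1991), 385--397.

\bibitem{WQC} J. Wang, C. Qu and Y. Cao, \emph{Dimension approximation for diffeomorphisms preserving hyperbolic SRB measures}, arXiv:2202.11395.

\end{thebibliography}

\end{document}
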